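\documentclass[a4paper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,algorithm}
\usepackage[noend]{algpseudocode}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\eps}{\varepsilon}
\newcommand{\F}{\mathbb{F}}
\newcommand{\CSP}{\mathrm{CSP}}
\newcommand{\enc}{\mathrm{enc}}
\newcommand{\dec}{\mathrm{dec}}
\newcommand{\TV}{\mathrm{TV}}
\newcommand{\List}{\mathrm{List}}

\title{Stable Approximation Schemes for Constraint Satisfaction:\\ Dichotomies over All Finite Domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We ask which constraint satisfaction problems can be approximated arbitrarily well by a dynamic algorithm whose output changes little. Constraints from a fixed finite language $\Gamma$, over any finite domain, are inserted and deleted. The instance stays satisfiable, and the algorithm must satisfy a $1-\eps$ fraction of it. Its \emph{stability} is the number of variables it changes per update. We prove the following.
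\begin{itemize}
\item If $\Gamma$ has finite duality, a deterministic algorithm achieves stability $O(1/\eps)$. For every other $\Gamma$, some fixed $\eps>0$ forces deterministic algorithms to have stability $\Omega(n)$.
\item Our main result concerns randomized history-independent algorithms, that is, algorithms of low sensitivity. If $\Gamma$ has bounded width, then every fixed $\eps>0$ can be achieved with polylogarithmic stability. For every other $\Gamma$, some fixed $\eps>0$ forces stability $\Omega(n)$.
\item \textsc{Independent Set} on bipartite graphs of bounded degree has a history-independent approximation scheme with polylogarithmic stability. We also answer two questions of De~Berg, Sadhukhan and Spieksma on \textsc{Dominating Set}.
\end{itemize}
\end{abstract}

\section{Introduction}
A \emph{constraint language} $\Gamma$ is a finite set of nonempty relations on a finite domain $D$. An instance of $\CSP(\Gamma)$ consists of a set of variables and a multiset of constraints $R(v_1,\ldots,v_j)$ with $R\in\Gamma$. The task is to give the variables values in $D$ that satisfy the constraints. Graph coloring, \textsc{2-Sat}, \textsc{Horn-3-Sat} and sparse linear equations over a finite field are examples. Throughout, $r$ is the largest arity in $\Gamma$, and $n$ is a known upper bound on the numbers of variables and constraints. The \emph{degree} of a variable is its number of occurrences. Hidden constants may depend on $\Gamma$.

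We consider a dynamic setting. The variables are fixed, there are initially no constraints, and each update inserts or deletes one constraint. The instance is satisfiable at all times. A \emph{$(1-\eps)$-approximation algorithm} maintains an assignment that satisfies at least a $1-\eps$ fraction of the current constraints. We use the framework of De~Berg, Sadhukhan and Spieksma~\cite{BSS}, in which only changes to the output are charged and running time is ignored. An algorithm is \emph{$k$-stable} if it changes at most $k$ variables per update. A \emph{stable approximation scheme (SAS)} gives, for every $\eps>0$, a deterministic $(1-\eps)$-approximation algorithm whose stability does not depend on $n$. De~Berg et al.\ derive such schemes from local search, rule them out for \textsc{Independent Set} and \textsc{Dominating Set}, and propose to study stability for other problems. We do so for all constraint languages at once.

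Randomization requires some care. An algorithm with both randomness and memory can recompute from scratch with probability about $1/(\eps m)$ whenever there are $m$ constraints. In expectation this is stable and nearly optimal for every $\Gamma$, so it tells us nothing about the problem. We therefore consider \emph{history-independent} algorithms, whose output is a function of the current instance and a random seed. Such an algorithm is $k$-stable if, for any two instances that differ by one constraint, its outputs with the same seed differ in at most $k$ variables in expectation. Its approximation guarantee is also taken in expectation. If the two outputs may be coupled arbitrarily, one obtains the standard notion of \emph{sensitivity}. Our algorithm uses a common seed and our lower bound allows any coupling, so both results hold under both definitions.

\subparagraph*{Related work.}
History-independent algorithms with few expected changes are known for maximal independent sets~\cite{CHK}, and Varma and Yoshida~\cite{VY} began the systematic study of sensitivity. Fleming and Yoshida~\cite{FY} gave the first polynomial sensitivity lower bounds for approximating CSPs. Fleming, Hopkins and Yoshida~\cite{FHY} extended these to \textsc{Label Cover} with low soundness and to \textsc{Dominating Set}. Yoshida and Zhang~\cite{YZ} used locally testable codes to prove a linear lower bound for satisfiable systems of equations modulo~2. They point out that their reductions cannot reach languages such as \textsc{2-Sat} or \textsc{Horn-Sat}. The closest earlier work is by Wang and Yoshida~\cite{WY}, who prove stability dichotomies for Boolean languages. We claim no novelty for the two-element case of our main result.

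The dividing lines in our theorems come from the algebraic theory of CSPs. A language has \emph{finite duality} if every unsatisfiable instance has an unsatisfiable subinstance of bounded size. It has \emph{bounded width} if a local consistency algorithm decides satisfiability. These classes were characterized by Larose, Loten and Tardif~\cite{LLT} and by Barto and Kozik~\cite{BK14}, respectively. Barto and Kozik~\cite{BK16} also used semidefinite programming to approximate almost satisfiable instances of bounded width. We use their algebraic existence theorem, but replace the semidefinite program by a procedure whose output we can keep stable.

\subparagraph*{Our contribution.}
The paper is organized around three results.
\begin{itemize}
\item In Section~\ref{sec:det} we show that $\CSP(\Gamma)$ has a SAS if and only if $\Gamma$ has finite duality. In that case local search already works on instances of bounded degree. For constraint languages this is a converse to the implication from local search to SASs in~\cite{BSS}.
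\item In Section~\ref{sec:hi} we prove the main theorem. History-independent approximation schemes with polylogarithmic stability exist for all languages of bounded width, with no restriction on degrees. All other languages require linear stability, even when degrees are bounded. The main new tool is a stable substitute for topologically sorting the strong components of a digraph.
\item In Section~\ref{sec:graphs} we return to the problems of~\cite{BSS}. We apply the main theorem to \textsc{Independent Set} on bipartite graphs. By separate short arguments, we show that \textsc{Dominating Set} has no SAS for maximum degree~3, and has a 1-stable $O(d)$-approximation algorithm for arrival degree~$d$.
\end{itemize}
As in~\cite{BSS}, a lower bound of $\Omega(n)$ means a linear bound for arbitrarily large $n$.

\section{Deterministic schemes versus local search}\label{sec:det}
A \emph{polymorphism} of $\Gamma$ is an operation on $D$ that, applied coordinatewise, preserves every relation of $\Gamma$. The language is a \emph{core} if all its unary polymorphisms are bijections, and hence automorphisms. Every language has homomorphisms to and from a core. Applying a homomorphism to an assignment keeps satisfied constraints satisfied and creates no additional changes. \emph{We therefore assume from now on that $\Gamma$ is a core.}

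\begin{observation}\label{obs:core}
Let $S_a\subseteq D$, for $a\in D$, be nonempty sets such that $S_{a_1}\times\cdots\times S_{a_j}\subseteq R$ for all $R\in\Gamma$ and $(a_1,\ldots,a_j)\in R$. Then every $S_a$ is a singleton.
\end{observation}
\begin{proof}
Every choice of one element from each $S_a$ is a unary polymorphism, and so a bijection. Two bijections cannot differ in exactly one point.
\end{proof}

Call two operations $f,g\colon D^2\to D$ \emph{adjacent} if, for all $R\in\Gamma$ and all tuples $a,b\in R$, every tuple $c$ with $c_i\in\{f(a_i,b_i),g(a_i,b_i)\}$ for all $i$ lies in $R$. Call $\Gamma$ \emph{flexible} if there is a chain $f_0,\ldots,f_\ell$ of successively adjacent operations from the first projection $\pi_1$ to the second projection $\pi_2$. A core is flexible exactly when it has finite duality~\cite{LLT}. Our proofs use only flexibility.

On instances of bounded degree, flexibility makes local search work, by an interpolation that goes back to~\cite{LLT,BBDL}. Suppose that $x$ violates a constraint $C$, and let $y$ be a solution. Regard two variables as neighbors if they share a constraint. Give each variable $v$ at distance $i\le\ell$ from the variables of $C$ the value $f_{\ell-i}(x_v,y_v)$. This changes $O(1)$ variables, satisfies $C$, and preserves every constraint that $x$ satisfied. For arbitrary degrees we combine the chain with phases, as in~\cite{BSS}.

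\begin{lemma}\label{lem:sas}
If $\Gamma$ is flexible, then $\CSP(\Gamma)$ has an $O(1/\eps)$-stable deterministic $(1-\eps)$-approximation algorithm for every $0<\eps<1$.
\end{lemma}
\begin{proof}
Suppose a phase starts with an instance $I$ of $m$ constraints and current assignment $x$. Choose a solution $y$ of $I$. Move the variables occurring in $I$, one at a time, through the assignments $f_0(x,y),\ldots,f_\ell(x,y)$. This takes at most $\ell rm$ changes, and every constraint of $I$ that $x$ satisfies stays satisfied. We make $\lceil 10\ell r/\eps\rceil$ changes per update. Once $y$ is reached, the next update starts a new phase.

If the phase finishes within its first update, all constraints are satisfied. Otherwise $\eps m/10>1$, and the phase takes at most $\eps m/10$ further updates. Suppose the previous phase started with $m'$ constraints. Then $m'\le m+1+\eps m'/10$, so $m'\le 2m$. Every violated constraint arrived after the start of the previous phase. Hence at most $\eps m'/10+1+\eps m/10\le 0.4\eps m$ constraints are violated, out of at least $0.9m$.
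\end{proof}

\begin{lemma}\label{lem:nosas}
If $\Gamma$ is not flexible, then for some $\eps^*>0$ every deterministic $(1-\eps^*)$-approximation algorithm has stability $\Omega(n)$, even with insertions only and with bounded degrees.
\end{lemma}
\begin{proof}
Let $\delta=1/(2|D|)$. Take a regular graph of constant degree on $[N]$ with the following property. For all $j\le r$ and all sets $U_1,\ldots,U_j$ of size at least $\delta N$, at least a $\delta^j/2$ fraction of the walks $(i_1,\ldots,i_j)$ lie in $U_1\times\cdots\times U_j$. Any sufficiently good spectral expander will do.

The \emph{blow-up} of an instance $J$ with variable set $D^2$ has variables $D^2\times[N]$. For each constraint $R(v_1,\ldots,v_j)$ of $J$ and each walk $(i_1,\ldots,i_j)$, it has the constraint $R((v_1,i_1),\ldots,(v_j,i_j))$. Given an assignment, call a value \emph{popular} at $v$ if at least $\delta N$ copies of $v$ take it. If fewer than $\delta^rN/2$ constraints of the blow-up are violated, then each constraint of $J$ is satisfied by every choice of popular values for its positions. We will insert $O(N)$ constraints in total. So for small $\eps^*$, this conclusion holds for every blow-up that has been completely inserted.

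First insert the blow-up of $J_0$, the instance of all constraints on $D^2$ that both $\pi_1$ and $\pi_2$ satisfy. From then on, consider the \emph{plurality map} $D^2\to D$, which selects a most frequent value at each $v$. Suppose the algorithm makes at most $\delta N$ changes per update. A most frequent value has at least $2\delta N$ copies, so it is still popular after the next update. Hence successive plurality maps are adjacent.

Let $f$ be the first plurality map. Then $\alpha(a):=f(a,a)$ is an automorphism. By Observation~\ref{obs:core}, adjacent operations agree on the diagonal, so all later plurality maps have diagonal $\alpha$. No chain joins $\alpha\pi_1$ to $\alpha\pi_2$, since composing it with $\alpha^{-1}$ would make $\Gamma$ flexible. We may thus assume that no chain joins $f$ to $\alpha\pi_1$.

Now insert the blow-up of all constraints on $D^2$ that $\pi_1$ satisfies. The instance stays satisfiable. For the final plurality map $g$, Observation~\ref{obs:core} applies to the sets $S_a=\{g(a,b):b\in D\}$. Thus $g=\alpha\pi_1$. But the plurality maps form a chain from $f$ to $g$, a contradiction.
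\end{proof}

The two lemmas give the classification for deterministic algorithms.
\begin{theorem}\label{thm:det}
If $\Gamma$ has finite duality, then $\CSP(\Gamma)$ has a SAS with stability $O(1/\eps)$. Otherwise, for some $\eps^*>0$, every deterministic $(1-\eps^*)$-approximation algorithm has stability $\Omega(n)$.
\end{theorem}

\section{History-independent schemes}\label{sec:hi}
Theorem~\ref{thm:det} excludes even \textsc{2-Coloring}. We now show that history-independent algorithms go much further, and determine where they stop. We need the following known facts about bounded width. They rest on~\cite{BK14} and earlier work, and are collected in the survey~\cite{BKW}. A \emph{weak near-unanimity operation} is an operation $w$ with $w(x,\ldots,x)=x$ and $w(y,x,\ldots,x)=w(x,y,\ldots,x)=\cdots=w(x,\ldots,x,y)$. A \emph{pp-formula} is an existentially quantified conjunction of constraints from $\Gamma$ and equalities.

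\begin{proposition}\label{prop:width}
If the core $\Gamma$ has bounded width, then it has weak near-unanimity polymorphisms of all sufficiently large arities. Otherwise, $\Gamma$ pp-constructs linear equations modulo some prime $p$. In particular, there are then an integer $e$, maps $\enc\colon\F_p\to D^e$ and $\dec\colon D^e\to\F_p$, and pp-formulas $\Phi_b$ for $b\in\F_p$, such that
\begin{align*}
x+y-z=b&\ \Longrightarrow\ \Phi_b(\enc(x),\enc(y),\enc(z)),\\
\Phi_b(X,Y,Z)&\ \Longrightarrow\ \dec(X)+\dec(Y)-\dec(Z)=b .
\end{align*}
\end{proposition}

\subsection{No stable scheme for languages of unbounded width}
We follow the idea of Yoshida and Zhang~\cite{YZ}, which is to force the algorithm to encode its input with a locally testable code. The additional difficulty is that $\Phi_b$ may contain equalities, which $\Gamma$ need not express. We handle these by decoding to a short list.

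\begin{proposition}[Panteleev and Kalachev~\cite{PK}]\label{prop:ltc}
For every prime $p$ there is a $\rho\in(0,1)$ such that, for arbitrarily large $N$, there is a linear code $\mathcal C\subseteq\F_p^N$ with the following properties. Its dimension and distance are at least $\rho N$. It has a parity-check matrix with $O(1)$ nonzero entries in each row and column. Every word that violates $j$ checks is within distance $j/\rho$ of $\mathcal C$.
\end{proposition}

Let $K=\dim\mathcal C$, and order the coordinates so that each $y\in\F_p^K$ is the prefix of exactly one codeword. We define a satisfiable system $\Sigma(y)$ of equations of the form $u+v-z=b$. Each parity check on the unknowns $x_1,\ldots,x_N$ is written as $O(1)$ such equations, with private unknowns for partial sums. For each $i\le K$ we add the equation $x_i+x_i-x_i=y_i$. The number $Q$ of equations is $\Theta(N)$ and does not depend on $y$.

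Next we examine the equalities in $\Phi_b$. Those that involve a quantified variable can be removed by substitution. Let $\enc_1,\ldots,\enc_e$ be the coordinate functions of $\enc$. An equality between coordinates $i$ and $j$ of one argument implies $\enc_i=\enc_j$. An equality between coordinates $i$ and $j$ of different arguments implies that $\enc_i$ and $\enc_j$ are the same \emph{constant} function. Indeed, any two of $x,y,z$ can be chosen freely in $x+y-z=b$.

Put $L=|D|^e$, fix an integer $j_0$ with $p^{j_0}\ge4L$, and let $\eta=\rho^2/(32j_0)$. The instance $I(y)$ has three parts.
\begin{itemize}
\item \emph{Unknowns.} For each unknown $u$ and each nonconstant function $g\in\{\enc_1,\ldots,\enc_e\}$ there is a variable $(u,g)$.
\item \emph{Hubs.} There are $Q$ hubs. For each hub $w$ and each constant function $g\in\{\enc_1,\ldots,\enc_e\}$ there is a variable $(w,g)$. Let $X(u,w)$ be the $e$-tuple whose $i$-th entry is whichever of $(u,\enc_i)$ and $(w,\enc_i)$ exists.
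\item \emph{Gadgets.} Fix a regular bipartite expander of constant degree between the equations and the hubs, such that every set of at least $Q/L$ hubs is adjacent to all but $\eta N$ equations. For each edge between an equation $u+v-z=b$ and a hub $w$, add the constraints of $\Phi_b(X(u,w),X(v,w),X(z,w))$, with private quantified variables.
\end{itemize}
Every equality now relates a variable to itself and can be dropped. Thus $I(y)$ is a satisfiable instance of $\CSP(\Gamma)$ with bounded degrees and size $\Theta(N)$. We include the private variables for all values of $b$, so that the variable set does not depend on $y$.

A \emph{setting} is an assignment to the variables of one hub, so there are at most $L$ settings. Given an assignment $\sigma$ and a setting $s$, decode each unknown $u$ by applying $\dec$ to its tuple, with the hub entries taken from $s$ and the others from $\sigma$. Let $W_s(\sigma)\in\F_p^N$ consist of the decoded values of $x_1,\ldots,x_N$. Let $\List(\sigma)$ be the set of codewords at distance less than $\rho N/2$ from some $W_s(\sigma)$. Then $|\List(\sigma)|\le L$.

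\begin{lemma}\label{lem:list}
Suppose $\sigma$ violates at most $\eta N$ constraints of $I(y)$. Then some codeword $c$ agrees with $y$ on all but a $1/(8j_0)$ fraction of $[K]$, and lies in $\List(\sigma')$ for every $\sigma'$ that differs from $\sigma$ in fewer than $\rho N/4$ variables.
\end{lemma}
\begin{proof}
Let $s$ be the setting that $\sigma$ gives to the largest number of hubs. All but $2\eta N$ equations have a fully satisfied gadget at a hub with setting $s$, and the decoded values satisfy these equations. So $W_s(\sigma)$ is within distance $2\eta N/\rho\le\rho N/4$ of a codeword $c$. The prefix of $c$ differs from $y$ in at most $2\eta N+2\eta N/\rho\le4\eta K/\rho^2=K/(8j_0)$ positions. Finally, changing one variable of $\sigma$ changes at most one entry of $W_s(\sigma)$.
\end{proof}

\begin{theorem}\label{thm:lower}
If $\Gamma$ does not have bounded width, then for some $\eps^*>0$ every history-independent $(1-\eps^*)$-approximation algorithm has stability $\Omega(n)$, even with bounded degrees.
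\end{theorem}
\begin{proof}
Choose $y\in\F_p^K$ and a $j_0$-element set $J\subseteq[K]$ uniformly and independently. Obtain $y'$ by resampling the entries of $y$ in $J$. Let $\sigma$ and $\sigma'$ be the outputs on $I(y)$ and $I(y')$. These instances are joined by $O(1)$ deletions followed by $O(1)$ insertions, and all intermediate instances are satisfiable. So if the algorithm is $k$-stable, $\sigma$ and $\sigma'$ can be coupled to have expected distance $O(k)$.

Let $\mathcal E$ be the event that some member of $\List(\sigma')$ agrees with $y$ on $J$. The entries of $y$ in $J$ are uniform and independent of $(J,y',\sigma')$. Hence $\Pr[\mathcal E]\le Lp^{-j_0}\le1/4$.

For small $\eps^*$, Markov's inequality shows that Lemma~\ref{lem:list} applies with probability at least $7/8$. Since $J$ is independent of $(y,\sigma)$, the codeword from the lemma disagrees with $y$ on $J$ with probability at most $1/8$. So with probability at least $3/4$, either $\mathcal E$ occurs or the distance between $\sigma$ and $\sigma'$ is at least $\rho N/4$. The latter therefore has probability at least $1/2$, and $k=\Omega(N)$.
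\end{proof}

\subsection{Polylogarithmic stability when the width is bounded}
Consider statements of the form ``the value of $x$ lies in $A$'', and the digraph of local implications between them. If two statements about $x$ lie in one strong component, then every value that distinguishes them can be discarded. When nothing more can be discarded, a topological order of the components can be rounded to a solution, one variable at a time. This method is unstable, because one arc can merge many components. We first describe the rounding, then a stable replacement for the topological order, and then the algorithm.

\subparagraph*{Rankings and how to round them.}
Fix a linearly ordered set $\Lambda$. A \emph{ranking} on a finite set $X$ is a map $\kappa\colon2^X\to\Lambda$ for which there is a nonempty \emph{support} $P\subseteq X$ such that, for all $A,B\subseteq X$,
\[
A\cap P\subseteq B\ \Longrightarrow\ \kappa(A)\le\kappa(B),
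\qquad\qquad
\kappa(A)=\kappa(B)\ \Longrightarrow\ A\cap P=B\cap P.
\]
The support equals $\{a:\kappa(\{a\})\ne\kappa(\emptyset)\}$, so it is determined by $\kappa$. For a map $\pi\colon X\to Y$, define $(\pi\kappa)(B):=\kappa(\pi^{-1}(B))$. This is a ranking on $Y$ with support $\pi(P)$. Rankings abstract the way in which Barto and Kozik~\cite{BK16} order subsets using vector lengths and random hyperplanes.

To round them we need the following notion. Take a simple graph with a nonempty set $P_x$ at each vertex and a relation $P_{xy}\subseteq P_x\times P_y$ on each edge, where $P_{yx}$ is the converse of $P_{xy}$. For $A\subseteq P_x$ and a walk $p$ from $x$, let $A+p$ be the image of $A$ under the relations along $p$. Write $-p$ for the reverse walk. The structure is a \emph{weak Prague instance} if each $P_{xy}$ projects onto $P_x$ and $P_y$, and if for all closed walks $p,p'$ at $x$ and all $A\subseteq P_x$,
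\begin{equation}\label{eq:prague}
A+p=A\ \Longrightarrow\ A-p=A,\qquad\qquad A+p+p'=A\ \Longrightarrow\ A+p=A .
\end{equation}
The next proposition combines two results given in~\cite{BK16}: the algebraic closure of a weak Prague instance is again one, and for bounded width this closure has a solution.

\begin{proposition}[Barto and Kozik~\cite{BK14,BK16}]\label{prop:prague}
Let $\mathbf A$ be a finite idempotent algebra with weak near-unanimity operations of all sufficiently large arities. For every finite weak Prague instance whose sets $P_x$ are subsets of $\mathbf A$, there are elements $s_x\in\langle P_x\rangle$ with $(s_x,s_y)\in\langle P_{xy}\rangle$ on all edges. Here $\langle\cdot\rangle$ denotes the generated subalgebra of $\mathbf A$ or $\mathbf A^2$.
\end{proposition}

\begin{lemma}\label{lem:round}
Let $\Gamma$ have bounded width. There are maps $\varphi_D$ from rankings on $D$ to $D$, and $\varphi_R$ from rankings on $R$ to $R$ for each $R\in\Gamma$, such that
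\[
\pi(\varphi_R(\kappa))=\varphi_D(\pi\kappa)
\]
for every ranking $\kappa$ on $R$ and every coordinate projection $\pi\colon R\to D$.
\end{lemma}
\begin{proof}
Form a bipartite graph with a vertex $(R,\kappa)$ for each ranking on each $R\in\Gamma$, and a vertex $(D,\kappa)$ for each ranking on $D$. The set at a vertex is the support of its ranking. For each projection $\pi$, join $(R,\kappa)$ to $(D,\pi\kappa)$ by the relation $\{(a,\pi(a)):a\in P\}$, where $P$ is the support of $\kappa$. If $\pi\kappa=\pi'\kappa$, then $\pi$ and $\pi'$ agree on $P$, so each edge carries a single relation. This relation projects onto both supports.

Follow a set along a walk, and record its rank at each vertex. A step from $(D,\pi\kappa)$ to $(R,\kappa)$ sends $B\subseteq\pi(P)$ to $\pi^{-1}(B)\cap P$. It preserves the rank and is undone by the reverse step. A step in the other direction sends $A\subseteq P$ to $\pi(A)$, which has rank $\kappa(\pi^{-1}(\pi(A)))\ge\kappa(A)$. If equality holds, then $\pi^{-1}(\pi(A))\cap P=A$, so again the reverse step undoes it.

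Now suppose a set returns to itself along a closed walk. Its rank never decreases, so it is constant. Hence every step can be undone, which gives the first implication in~\eqref{eq:prague}. The second follows because distinct subsets of a support have distinct ranks.

Let $\mathbf D$ be the algebra of idempotent polymorphisms of $\Gamma$. Embed $D$ and all $R\in\Gamma$ as subalgebras of $\mathbf D^r$ by repeating the last coordinate, and apply Proposition~\ref{prop:prague} with $\mathbf A=\mathbf D^r$. The graph of each projection $R\to D$ is a subalgebra, so we obtain the required values on every finite subgraph. Compactness gives them on the whole graph.
\end{proof}

The maps $\varphi$ do not depend on the instance. It therefore suffices to compute, in a stable way, rankings that are consistent almost everywhere.

\subparagraph*{A stable substitute for topological sorting.}
Let $H=(V,E)$ be a loopless directed multigraph with at most $\nu$ vertices, where $\nu\ge3$, and let each vertex be incident to at most $\Delta$ arcs. Given $\eta,\mu\in(0,1)$, put
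\[
t=\lceil\eta^{-2}\ln\nu\rceil,\qquad M=\eta^{-1}(3t)^{1/\eta},\qquad \psi(z)=\max(z+1,0)+M\max(z,0).
\]
The seed consists of independent uniform choices $\xi\in(0,1/\eta)$, $\zeta\in[0,1)$ and $s\in\{0,\ldots,t-1\}$, and an independent exponential variable $Y_w$ of mean~1 for each possible vertex name $w$.

\begin{algorithm}[H]
\caption{\textsc{Stable-Sort}($H$)}
\begin{algorithmic}[1]
\State Let $h\colon V\to\mathbb R$ be the unique minimizer of $\sum_{(u,v)\in E}\psi(h(u)-h(v))+\frac\mu2\sum_v h(v)^2$.
\State Set $\theta\gets(3t)^{-\xi}$. Call an arc $(u,v)$ \emph{short} if $|h(u)-h(v)|\le\theta$.
\State Let $W$ be the transition matrix of the walk that crosses each incident short arc, in either direction, with probability $1/(2\Delta)$, and otherwise stays put. Let $p_v^s$ be row $v$ of $W^s$.
\State For each $v$, let its \emph{center} $c(v)$ be the vertex $w$ that minimizes $Y_w/p^s_v(w)$.
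\State Give $v$ the label $\kappa(v)\gets\big(\lfloor\zeta+h(c(v))/\theta\rfloor,\ c(v)\big)$.
\end{algorithmic}
\end{algorithm}

Labels are ordered lexicographically, using a fixed order on vertex names. This defines $\Lambda$. We record three facts for the analysis.

First, write $z_e=h(u)-h(v)$ for an arc $e=(u,v)$. Comparing $h$ with the zero function gives
\begin{equation}\label{eq:energy}
M\sum_e\max(z_e,0)+\frac\mu2\sum_vh(v)^2\ \le\ |E|\ \le\ \Delta|V|/2 .
\end{equation}
Second, by optimality there are subgradients $f_e\in\partial\psi(z_e)$ such that, for all $S\subseteq V$,
\begin{equation}\label{eq:flow}
\sum_{e\text{ enters }S}f_e-\sum_{e\text{ leaves }S}f_e=\mu\sum_{v\in S}h(v).
\end{equation}
We have $0\le f_e\le M+1$, and $f_e\ge1$ on short arcs because $\theta<1$. So for small $\mu$, the short arcs are covered by a flow that is almost a circulation.

Third, Step~4 is the standard correlated sampling by exponential clocks; see~\cite{BNS}. The center $c(v)$ has distribution $p_v^s$. Two distributions $p,p'$ both select $w$ with probability at least $\min(p(w),p'(w))/\sum_u\max(p(u),p'(u))$. They therefore select different vertices with probability at most $2\,\TV(p,p')=\|p-p'\|_1$, where $\TV$ denotes total variation distance.

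Call an arc $(u,v)$ \emph{backward} if $\kappa(u)>\kappa(v)$. The next lemma uses a known entropy argument for random walks; see for instance~\cite{BDKY}.

\begin{lemma}\label{lem:order}
The expected number of backward arcs is at most $3\eta\Delta|V|$.
\end{lemma}
\begin{proof}
We distinguish four kinds of arcs $e=(u,v)$.
\begin{itemize}
\item \emph{$z_e>\theta$.} By~\eqref{eq:energy} there are at most $|E|/(M\theta)\le\eta|E|$ such arcs.
\item \emph{$-3t\theta\le z_e<-\theta$.} This confines $\xi$ to an interval of length~1. So there are at most $\eta|E|$ such arcs in expectation.
\item \emph{$z_e<-3t\theta$.} Every vertex is joined to its center by fewer than $t$ short arcs. Hence $h(c(v))-h(c(u))>t\theta\ge\theta$, and $e$ is not backward.
\item \emph{Short arcs.} Such an arc is backward only if $c(u)\ne c(v)$.
\end{itemize}
It remains to count the short arcs whose ends have different centers. Fix $\theta$. Let $Z_s$ be the sum over $v$ of the entropy of $p_v^s$, so that $0\le Z_s\le|V|\ln\nu$. We have $p_u^{s+1}=\sum_vW(u,v)p_v^s$, and $W$ is doubly stochastic. With Pinsker's inequality this gives
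\[
Z_{s+1}-Z_s=\sum_{u,v}W(u,v)\,\mathrm{KL}(p_v^s\,\|\,p_u^{s+1})\ \ge\ 2\sum_{u,v}W(u,v)\,\TV(p_v^s,p_u^{s+1})^2 .
\]
Moreover, $\TV(p_u^s,p_v^s)^2\le2\,\TV(p_u^s,p_u^{s+1})^2+2\,\TV(p_v^s,p_u^{s+1})^2$. Each short arc $(u,v)$ contributes $1/(2\Delta)$ to $W(u,v)$, and $W(u,u)\ge1/2$. Therefore
\[
\sum_{(u,v)\text{ short}}\TV(p_u^s,p_v^s)^2\le2\Delta(Z_{s+1}-Z_s).
\]
The average of the right-hand side over $s$ is at most $2\Delta\eta^2|V|$. By Cauchy--Schwarz, the expected sum of $\TV(p_u^s,p_v^s)$ over short arcs is at most $\eta\Delta|V|$. So at most $2\eta\Delta|V|$ short arcs are backward in expectation. Adding $2\eta|E|\le\eta\Delta|V|$ proves the lemma.
\end{proof}

A set that no arc leaves is a union of strong components. The classes of vertices with a common center have an approximate version of this property.

\begin{lemma}\label{lem:sound}
Let $S\subseteq V$ be a fixed set that is left by $a$ arcs. The expected number of vertices $v$ for which exactly one of $v$ and $c(v)$ lies in $S$ is at most $3tM(a+\sqrt\mu\,|V|)$.
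\end{lemma}
\begin{proof}
By~\eqref{eq:energy} and Cauchy--Schwarz, $\mu\sum_v|h(v)|\le\sqrt{\mu\Delta}\,|V|$. By~\eqref{eq:flow}, at most $(M+1)a+\sqrt{\mu\Delta}\,|V|$ short arcs enter $S$. So at most $b:=(M+2)a+\sqrt{\mu\Delta}\,|V|$ short arcs cross the cut in either direction.

Start one walk at every vertex. Since $W$ is doubly stochastic, the expected number of walks at each vertex is always~1. So at most $b/\Delta$ walks cross the cut in any one step, in expectation. As $c(v)$ is distributed like the end of the walk from $v$, the quantity in the lemma is at most $tb/\Delta\le 3tM(a+\sqrt\mu\,|V|)$.
\end{proof}

\begin{lemma}\label{lem:stable}
Let $H$ and $H'$ have the same vertices and differ in $k$ arcs. With a common seed, the expected number of vertices that receive different labels is at most $14tM^2k/\mu$.
\end{lemma}
\begin{proof}
We use primes for objects belonging to $H'$. Let $U=\{v:h(v)>h'(v)\}$. A common arc entering $U$ has $z_e<z'_e$, so $f_e\le f'_e$ by convexity of $\psi$. Similarly, a common arc leaving $U$ has $f_e\ge f'_e$. Subtracting the two versions of~\eqref{eq:flow} gives $\mu\sum_{v\in U}(h(v)-h'(v))\le(M+1)k$. By symmetry,
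\[
\|h-h'\|_1\le4Mk/\mu .
\]
The density of $\theta$ is at most $M$. So a common arc is short in only one of the graphs with probability at most $M|z_e-z'_e|$. If the two sets of short arcs differ in $k^*$ arcs, then
\[
\mathbb E[k^*]\le k+M\Delta\|h-h'\|_1\le5\Delta M^2k/\mu .
\]
The absolute values of the entries of $W-W'$ sum to at most $2k^*/\Delta$. Multiplication by doubly stochastic matrices does not increase this sum. Since $W^s-W'^s=\sum_{i<s}W^i(W-W')W'^{s-1-i}$, we get $\sum_v\|p_v^s-p_v'^s\|_1\le2tk^*/\Delta$. Hence at most $10tM^2k/\mu$ vertices change their center in expectation.

A vertex with center $w$ in both graphs changes its label with probability at most $|h(w)-h'(w)|/\theta\le M|h(w)-h'(w)|$ over the choice of $\zeta$. Each $w$ is the center of one vertex in expectation. So these vertices contribute at most $M\|h-h'\|_1\le4M^2k/\mu$.
\end{proof}

\subparagraph*{The approximation scheme.}
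We first turn the instance into a \emph{network} of bounded degree. Number the copies of a repeated constraint, so that all constraints have distinct names and a deletion removes the last copy. Each node $x$ of the network has a domain $X_x$, and each \emph{link} from $x$ to $y$ carries a map $\pi\colon X_x\to X_y$. Values at the nodes satisfy the link if $\pi$ sends the value of $x$ to the value of $y$.
\begin{itemize}
\item Each constraint with relation $R$ is a node with domain $R$. Each occurrence of a variable is a node with domain $D$. A constraint is linked to its occurrences by the coordinate projections.
\item Each occurrence gets three independent uniform keys from the seed. Each of the first two keys arranges the occurrences of a variable in a cyclic order. Consecutive distinct occurrences are linked by the identity map. The occurrence with the smallest third key is the \emph{representative} of the variable.
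\end{itemize}
Deleting a constraint changes $O(1)$ nodes and links. This way of maintaining an expander is due to Law and Siu~\cite{LS}. If there are $m$ constraints, the network has $N\le(r+1)m$ nodes, and all domains have size at most $q:=|D|^r$.

Given sets $P_x\subseteq X_x$, the \emph{implication graph} $H(P)$ has a vertex $(x,A)$ for each node $x$ and each $A\subseteq X_x$. It has an \emph{inner arc} from $(x,A)$ to $(x,B)$ whenever $A\neq B$ and $A\cap P_x\subseteq B$. For each link $\pi$ from $x$ to $y$ and each $B\subseteq X_y$, it has arcs in both directions between $(x,\pi^{-1}(B))$ and $(y,B)$. Its degrees are bounded by a constant $\Delta$ that depends only on $\Gamma$, and we can take $\nu=2^q(r+1)n$.

Let $\eta$ be a small constant, to be chosen later, and define $t$ and $M$ as above. These do not depend on $\mu$, so we may put
\[
T=\lceil1/\eta\rceil,\qquad F=1+3tM4^q,\qquad \mu=\eta^2F^{-2T}.
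\]

\begin{algorithm}[H]
\caption{\textsc{Sort-Prune-and-Round}($I$)}
\begin{algorithmic}[1]
\State Build the network of $I$, and set $P^1_x\gets X_x$ for every node $x$.
\For{$i=1,\ldots,T$}
\State $\kappa^i\gets\textsc{Stable-Sort}(H(P^i))$, using a fresh part of the seed. Write $\kappa^i_x(A)=\kappa^i(x,A)$.
\State Obtain $P^{i+1}_x$ from $P^i_x$ by removing $A\triangle B$ for all $A,B$ with $\kappa_x^i(A)=\kappa_x^i(B)$.
\EndFor
\State Use the seed to pick $i\in[T]$ uniformly.
\State Give node $x$ the value $\varphi_{X_x}(\kappa_x^i)$ if $\kappa^i_x$ is a ranking, and a fixed element of $X_x$ otherwise.
\State Give each variable the value of its representative, or a fixed value if it does not occur.
\end{algorithmic}
\end{algorithm}

A solution of $I$ gives values $\sigma_x\in X_x$ that satisfy all links. Fix such values. We first show that they are rarely discarded.

\begin{lemma}\label{lem:survive}
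For every $i\le T$, the expected number $b_i$ of nodes with $\sigma_x\notin P_x^i$ is at most $\eta N$.
\end{lemma}
\begin{proof}
Let $S=\{(x,A):\sigma_x\in A\}$. An arc of $H(P^i)$ that leaves $S$ must be an inner arc at a node with $\sigma_x\notin P^i_x$, and each node has at most $4^q$ inner arcs. Suppose $\sigma_x$ is removed in round $i$. Then two vertices $(x,A)$ and $(x,B)$ have the same center, while exactly one of them lies in $S$. So $S$ separates one of them from its center. Applying Lemma~\ref{lem:sound}, conditioned on the earlier rounds, we get
\[
b_{i+1}\le b_i+3tM\big(4^qb_i+\sqrt\mu\,2^qN\big)\le Fb_i+(F-1)\sqrt\mu\,N .
\]
Since $b_1=0$, induction gives $b_i\le(F^{i-1}-1)\sqrt\mu\,N\le\eta N$.
\end{proof}

\begin{lemma}\label{lem:links}
The node values violate $O(\eta m)$ links in expectation, where the hidden constant depends only on $\Gamma$.
\end{lemma}
\begin{proof}
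Let $i$ be the selected round. Call a node $x$ \emph{good} if $\sigma_x\in P^i_x$, if $P^{i+1}_x=P^i_x$, and if no backward arc of round $i$ is incident to a vertex $(x,A)$. By Lemmas~\ref{lem:survive} and~\ref{lem:order}, the first and third conditions fail at $O(\eta N)$ nodes in expectation. The set $P_x$ can shrink at most $q$ times, so the second condition fails at $x$ with probability at most $q/T\le q\eta$.

At a good node, $\kappa_x^i$ is a ranking with support $P_x^i$. Indeed, this set is nonempty, the inner arcs give the first property of a ranking, and $P_x^{i+1}=P_x^i$ gives the second. Now let $\pi$ link a good node $x$ to a good node $y$. None of the arcs of this link is backward, and they come in opposite pairs, so $\kappa^i_y=\pi\kappa^i_x$. If $\pi$ is the identity between two occurrences, they receive the same value. If $\pi$ is a projection, the link is satisfied by Lemma~\ref{lem:round}. The lemma follows because the network has bounded degree.
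\end{proof}

\begin{lemma}\label{lem:quality}
For every $\eps>0$ there is an $\eta>0$, independent of $n$, for which the output violates at most $\eps m$ constraints in expectation.
\end{lemma}
\begin{proof}
Call a variable \emph{$\gamma$-expanding} if every set $U$ of at most half of its occurrences is joined to the remaining ones by at least $\gamma|U|$ links. By Friedman's theorem~\cite{Fr}, the union of two independent uniformly random cycles through $d$ points has second eigenvalue at most $3.5$ with probability tending to~1 as $d\to\infty$. Such a union is $(1/4)$-expanding, and every union of cycles through all $d$ points is $(1/d)$-expanding. Hence there is a $\gamma=\gamma(\eps,r)\in(0,1)$ such that each variable is $\gamma$-expanding with probability at least $1-\eps/(2r)$. In expectation, at most $\eps m/2$ constraints contain a variable that is not.

Consider a $\gamma$-expanding variable with $w$ violated links among its occurrences. At most $2w/\gamma$ occurrences differ from a most frequent value. The representative is uniform and independent of the node values, so at most $4w/\gamma$ occurrences differ from it in expectation. A constraint is satisfied if its own links are satisfied and its occurrences agree with their representatives. By Lemma~\ref{lem:links}, the expected number of violated constraints is at most $\eps m/2+O(\eta m/\gamma)$. Take $\eta$ to be a small multiple of $\eps\gamma$.
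\end{proof}

\begin{lemma}\label{lem:total}
\textsc{Sort-Prune-and-Round} has stability $(\eta^{-1}\log n)^{O(\eta^{-3})}$.
\end{lemma}
\begin{proof}
Run the algorithm with one seed before and after deleting a constraint. In the second run, keep the vertices of the deleted nodes as isolated vertices of the implication graphs. This affects no other label. Let $d_i$ be the expected number of vertices whose labels differ in round $i$.

At a common node, the two sets $P_x^i$ can differ only if some label at $x$ differed in an earlier round. So the implication graphs of round $i$ differ in $O(1+\sum_{j<i}d_j)$ arcs in expectation. Lemma~\ref{lem:stable}, conditioned on the earlier rounds, gives
\[
d_i\le O(tM^2/\mu)\cdot\Big(1+\sum_{j<i}d_j\Big).
\]
Thus $d_i\le (O(tM^2/\mu))^T$ for all $i$. We have $M=t^{O(1/\eta)}$ and $1/\mu=t^{O(1/\eta^2)}$, so this bound is $t^{O(1/\eta^3)}$. The value of a node depends only on its own labels in the selected round. Apart from the at most $r$ variables of the deleted constraint, every variable keeps its representative.
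\end{proof}

Lemmas~\ref{lem:quality} and~\ref{lem:total}, together with Theorem~\ref{thm:lower}, give our main result.

\begin{theorem}\label{thm:main}
Let $\Gamma$ be a finite constraint language on a finite domain.
\begin{itemize}
\item If $\Gamma$ has bounded width, then for every $\eps>0$ there is a history-independent $(1-\eps)$-approximation algorithm for satisfiable instances of $\CSP(\Gamma)$ with stability $O(\log^c n)$, where $c$ depends only on $\Gamma$ and $\eps$.
\item Otherwise there is an $\eps^*>0$ for which every history-independent $(1-\eps^*)$-approximation algorithm has stability $\Omega(n)$, even on satisfiable instances of bounded degree.
\end{itemize}
\end{theorem}

\section{\textsc{Independent Set} and \textsc{Dominating Set}}\label{sec:graphs}
In the vertex-arrival model, each vertex arrives together with its edges to older vertices. Stability counts the vertices that enter or leave the solution. De~Berg et al.~\cite{BSS} prove that, for some fixed $\eps>0$, deterministic $(1+\eps)$-approximation of \textsc{Independent Set} requires stability $\Omega(n)$ on bipartite graphs of maximum degree~3. Theorem~\ref{thm:main} gets around this bound in expectation, without any use of memory.

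\begin{corollary}
Fix $\Delta$ and $\eps>0$. On bipartite graphs with at most $n$ vertices and maximum degree $\Delta$, a history-independent algorithm with polylogarithmic stability maintains an independent set whose expected size is at least $1-\eps$ times the optimum. The bipartition need not be given.
\end{corollary}
\begin{proof}
\textsc{2-Coloring} has bounded width. So Theorem~\ref{thm:main} gives a stable coloring $\chi\colon V\to\{0,1\}$ with at most $\eta|E|$ monochromatic edges in expectation. Consider the linear program that maximizes $\sum_vx_v$ subject to $x\in[0,1]^V$ and $x_u+x_v\le1$ on all edges. Kuhn, Moscibroda and Wattenhofer~\cite{KMW} compute a feasible $(1-\eta)$-approximate solution in which each $x_v$ depends only on a ball of constant radius around $v$. An update thus changes $O(1)$ of these values.

Pick $\tau\in(0,1)$ uniformly. Select $v$ if $\chi(v)=0$ and $x_v>\tau$, or if $\chi(v)=1$ and $x_v>1-\tau$. Then discard the ends of all monochromatic edges. The result is independent and has expected size at least $\sum_vx_v-\eta\Delta|V|$. The optimum is at least $|V|/2$, so $\eta=\eps/(2\Delta+1)$ suffices. Each changed color affects at most $\Delta+1$ vertices of the output.
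\end{proof}

We close with the two questions on \textsc{Dominating Set} that are left open in~\cite{BSS}.

\begin{theorem}
For some $\eps^*>0$, every deterministic $(1+\eps^*)$-approximation algorithm for \textsc{Dominating Set} under vertex arrivals has stability $\Omega(n)$ on graphs of maximum degree~3.
\end{theorem}
\begin{proof}
We reduce from \textsc{Independent Set} on a graph $G$ of maximum degree~3. Replace each vertex by a path $p_1\cdots p_9$ with \emph{ports} $p_1,p_4,p_7$. Replace each edge by a vertex adjacent to one unused port of each end. The new graph $G'$ has maximum degree~3, and one arrival in $G$ becomes at most 12 arrivals in $G'$.

A dominating set $Z$ of $G'$ meets each of the three consecutive triples of every path. If it has only three vertices on a path, then the need to dominate $p_9$, $p_6$ and $p_3$ shows in turn that none of them is a port. Take the vertices of $G$ whose paths contain at least four vertices of $Z$, and the older end of each edge whose vertex is in $Z$. This is a vertex cover of size at most $|Z|-3|V(G)|$. Conversely, given a vertex cover, choose $\{p_1,p_4,p_7,p_8\}$ on the paths of its vertices and $\{p_2,p_5,p_8\}$ on the others. So the domination number of $G'$ is $3|V(G)|$ plus the vertex cover number of $G$.

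The complement of our cover is therefore an independent set within $4\eps^*|V(G)|$ of the optimum, and the optimum is at least $|V(G)|/4$. Each change to $Z$ changes at most one vertex of the cover. The lower bound of~\cite{BSS} quoted above now applies when $\eps^*$ is small.
\end{proof}

\begin{theorem}
If every vertex arrives with at most $d$ edges, then \textsc{Dominating Set} has a deterministic 1-stable $(6d+4)$-approximation algorithm.
\end{theorem}
\begin{proof}
Let $B(v)$ consist of $v$ and its older neighbors. Each vertex has a counter, initially zero. When $v$ arrives undominated, increase all counters in $B(v)$ by one, and add a vertex of $B(v)$ with the largest counter to the solution.

Suppose this has happened $T$ times. The counters sum to at most $(d+1)T$, and the added vertices are distinct. So for at least $T/2$ of these arrivals $v$, all counters in $B(v)$ were at most $2(d+1)$ after the increase. Call these vertices $v$ \emph{light}. Any vertex belongs to $B(v)$ for at most $2(d+1)$ light vertices $v$, and has at most $d$ older neighbors. It thus dominates at most $3d+2$ light vertices, and the optimum is at least $T/(6d+4)$.
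\end{proof}

\section{Concluding remarks}
For satisfiable instances, approximation schemes with sublinear stability exist exactly for the languages of finite duality in the deterministic model, and exactly for those of bounded width in the history-independent model. We have not determined the precise stability in the latter case. The exponent in Theorem~\ref{thm:main} grows as $\eps$ decreases, because the losses of successive rounds multiply. Is stability $O_\eps(\log n)$ possible for every language of bounded width? We have also made no attempt to bound the running time. Finally, it would be interesting to find the trade-off between stability and approximation when a small constant fraction of the constraints cannot be satisfied.

\end{document}
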